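\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\SF}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\IP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\hot}{\mathfrak}
\newcommand{\ve}{\varepsilon}

\title[Menger remainders without $P$-points]{Menger remainders of groups in a model without $P$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, consistently with arbitrarily large continuum, some subgroup of $2^\w$ has a Menger non-$\sigma$-compact remainder, while every remainder of a topological group which is Scheepers or has Menger square is $\sigma$-compact. In our model there are no $P$-points, but there is a $P$-measure on $\w$ whose positive sets form a Menger space. The model is obtained by forcing with probability measures.
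\end{abstract}
\maketitle

\section{Introduction}

By a space we mean a Tychonoff space, and by a \emph{remainder} of $X$ we mean the space $bX\setminus X$ for some compactification $bX$ of $X$.

The duality between spaces and their remainders goes back to Henriksen and Isbell \cite{HenIsb58}. For topological groups it takes a particularly rigid form, as shown by Arhangel'skii \cite{Arh08}. Bella, Tokg\"oz, and Zdomskyy \cite{BelTokZdo16} examined this rigidity for combinatorial covering properties. A space $X$ is \emph{Menger} if from every sequence $\la\U_n:n\in\w\ra$ of open covers one can select finite $\mathcal V_n\subset\U_n$ so that each point of $X$ lies in some $\bigcup\mathcal V_n$. It is \emph{Scheepers} if one can arrange that each finite subset of $X$ lies in infinitely many of the sets $\bigcup\mathcal V_n$. Consider the following statements.
\begin{itemize}
\item[$(\mathsf M)$] Some topological group has a Menger non-$\sigma$-compact remainder.
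\item[$(\mathsf M^2)$] Some topological group has a non-$\sigma$-compact remainder with Menger square.
\item[$(\mathsf S)$] Some topological group has a Scheepers non-$\sigma$-compact remainder.
\end{itemize}
It was proved in \cite{BelTokZdo16} that $(\mathsf S)$ is equivalent to the existence of a Menger ultrafilter, where $\PP(\w)$ carries the topology of $2^\w$. Consequently $(\mathsf S)\Rightarrow(\mathsf M^2)\Rightarrow(\mathsf M)$, all three statements hold under $\hot d=\hot c$, and $(\mathsf S)$ yields a $P$-point. It was also proved there that $(\mathsf M^2)$ can fail.

This raised the problem whether the Menger property of a remainder of a group is really weaker than the other two. Molica Bisci, Repov\v{s}, and Zdomskyy \cite{MolRepZdo} constructed under $\hot r=\hot d=\hot c$ a Menger remainder which is not Scheepers and whose square is not Menger. Their example is the coideal $\F^+$ of a filter $\F$ on $\w$. Filters with Menger coideals are also known as \emph{strong $P$-filters}. They are exactly the filters whose hyperspace of compact sets is hereditarily Baire \cite{Kru22}.

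The hypothesis $\hot r=\hot d=\hot c$ implies $(\mathsf S)$, so this example distinguishes between the properties only for an individual remainder. It leaves open whether from a Menger non-$\sigma$-compact remainder one can always produce another one with a stronger property, or at least a $P$-point. We show that one cannot: $(\mathsf M)$ is consistent with the failure of both $(\mathsf M^2)$ and $(\mathsf S)$ and with the non-existence of $P$-points, see Theorem~\ref{main} and Corollary~\ref{cor_main}. In particular, the existence of a strong $P$-filter does not imply that of a $P$-point. The continuum in our model can be arbitrarily large, and no large cardinals are used.

The two halves of this result call for different kinds of forcing. Chodounsk\'y and Guzm\'an \cite{ChoGuz19} destroyed all $P$-points with Silver reals, by amalgamating two isomorphic conditions. We follow their strategy, and use the parity sets which appear in the recent simplification \cite{ChoGuzVer26}. Our filter, on the other hand, comes from Solovay's way \cite{Sol71} of extending an ultrafilter to a measure in a random extension. Random reals alone do not help, since $P$-points exist after adding fewer than $\aleph_\w$ of them to a model of CH \cite{DowGuz}. We introduce a poset which has the amalgamation properties of the Silver product, although every real it adds is a Borel image of a point random over the ground model. Its conditions are arbitrary probability measures, subject only to having many independent fair coordinates.

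Solovay's measure was shown to be a $P$-measure in \cite{BorSob23}. A $P$-measure in a model without $P$-points was first obtained in \cite{BorCanMor25}, by adding random reals to a model with a unique $P$-point. That approach is not available to us: a unique $P$-point is selective, whereas we have to start from a Menger ultrafilter, which is never selective.

The covering properties considered here do not depend on the choice of the compactification, see \cite[\S~3]{BelTokZdo16}. For cardinal characteristics we refer to \cite{Bla10}.

\section{The Main Result}

A \emph{semifilter} is a non-empty family $\SF\subset[\w]^\w$ closed under almost supersets. We write
$$\SF^+=\{X\subset\w:\forall Y\in\SF\,(X\cap Y\neq\emptyset)\}=\{X\subset\w:\w\setminus X\notin\SF\}.$$
This is again a semifilter, and $(\SF^+)^+=\SF$. If $\SF=\SF^+$, then $\SF$ contains exactly one set from each complementary pair, and any two of its members have infinite intersection. Ultrafilters are always non-principal, so they are semifilters with $\SF=\SF^+$.

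A \emph{$P$-measure} is a finitely additive probability measure $\nu$ on $\PP(\w)$, vanishing on finite sets, such that for every decreasing sequence $\la A_n:n\in\w\ra$ there is $A$ with $A\subset^*A_n$ for all $n$ and $\nu(A)=\inf_n\nu(A_n)$.

We shall use two known results. The first is \cite[Theorem~2.2]{MolRepZdo}, which builds on \cite{ChoRepZdo15,GuzHruMar17}.

\begin{theorem}\label{basics}
A semifilter $\SF$ is Menger if and only if for every sequence $\la\K_n:n\in\w\ra$ of non-empty compact subsets of $\SF^+$ there is an increasing $\la m_n:n\in\w\ra\in\w^\w$ such that $\bigcup_{n\in\w}(X_n\cap m_n)\in\SF^+$ whenever $X_n\in\K_n$ for all $n$.
\end{theorem}

In particular, Menger ultrafilters are $P$-points. They exist under CH, by \cite{Can88} and \cite[Theorem~1.1]{ChoRepZdo15}. The second result is contained in \cite[Corollary~1.5, Lemmas~2.1 and 3.1]{BelTokZdo16}.

\begin{theorem}\label{reduction}
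$(\mathsf S)$ implies that there is a $P$-point. $(\mathsf M^2)$ implies that there is a semifilter $\SF$ such that $\SF=\SF^+$ and $\SF^2$ is Menger.
\end{theorem}

The rest of the paper is devoted to the proof of the following theorem.

\begin{theorem}\label{main}
(CH). Let $\kappa\geq\w_2$ be a cardinal with $\kappa^\w=\kappa$. There is a cardinal preserving $\w^\w$-bounding poset which forces $\hot c=\kappa$ and the following statements:
\begin{itemize}
\item[$(1)$] There is a $P$-measure $\nu$ such that the coideal $\F^+=\{A\subset\w:\nu(A)>0\}$ of the filter $\F=\{A\subset\w:\nu(A)=1\}$ is Menger;
\item[$(2)$] There are no $P$-points; and
\item[$(3)$] There is no semifilter $\SF$ such that $\SF=\SF^+$ and $\SF^2$ is Menger.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor_main}
It is consistent, with the continuum arbitrarily large, that a subgroup of $2^\w$ has a Menger non-$\sigma$-compact remainder, there are no $P$-points, and every remainder of a topological group which is Scheepers or has Menger square is $\sigma$-compact.
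\end{corollary}
\begin{proof}
In the model of Theorem~\ref{main} let $H=\{A:\nu(A)=0\}$. This is a dense subgroup of $(\PP(\w),\triangle)$, and $\PP(\w)\setminus H=\F^+$ is Menger. If $\F^+$ were $\sigma$-compact, then $H$ and its coset $\F$ would be disjoint dense $G_\delta$-sets, which is impossible. The rest follows from items $(2)$, $(3)$, and Theorem~\ref{reduction}.
\end{proof}

\section{Forcing with Measures}\label{forcing}

From now on we assume CH in the ground model $V$ and fix $\kappa$ as in Theorem~\ref{main}.

For a countable $a\subset\kappa$ let $\Omega_a$ be the compact group $2^{a\times\w}$. If $a\subset b$, we identify subsets of $\Omega_a$ and functions on $\Omega_a$ with their pullbacks to $\Omega_b$. For $c\in a\times\w$ let $e_c\in\Omega_a$ be the characteristic function of $\{c\}$. A set $F\subset a\times\w$ is \emph{full} in $a$ if its column $F(\alpha)=\{m:\la\alpha,m\ra\in F\}$ is infinite for every $\alpha\in a$. A subset of $\Omega_a$, or a Borel measure on $\Omega_a$, is \emph{$F$-invariant} if it is invariant under the translation by $e_c$ for every $c\in F$. For a probability measure this means that the coordinates in $F$ are fair bits, independent of each other and of the remaining coordinates. We denote Haar measures by $\lambda$.

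Let $\IP$ be the poset of all triples $p=\la a_p,F_p,\mu_p\ra$ such that
\begin{itemize}
\item[$(i)$] $a_p$ is a non-empty countable subset of $\kappa$, and $F_p$ is full in $a_p$;
\item[$(ii)$] $\mu_p$ is an $F_p$-invariant Borel probability measure on $\Omega_{a_p}$.
\end{itemize}
We put $q\leq p$ if $a_q\supset a_p$, $F_q\cap(a_p\times\w)\subset F_p$, and the projection of $\mu_q$ to $\Omega_{a_p}$ is absolutely continuous with respect to $\mu_p$. For a finite $s\subset F_p$ we write $q\leq_s p$ if, moreover, this projection equals $\mu_p$ and $s\subset F_q$. For a countable $b\supset a_p$ set
$$p^b=\big\la b,\ F_p\cup((b\setminus a_p)\times\w),\ \mu_p\times\lambda\big\ra.$$
Clearly $p^b\leq p$.

The first lemma is a variant of a classical argument of Eggleston \cite{Egg54}.

\begin{lemma}\label{restrict}
If $B\subset\Omega_{a_p}$ is Borel and $\mu_p(B)>0$, then there are a compact $K\subset B$ with $\mu_p(K)>0$ and a full $F\subset F_p$ such that $\la a_p,F,\mu_p(\,\cdot\,|K)\ra$ is a condition below $p$.
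\end{lemma}
\begin{proof}
Write $\mu=\mu_p$. Given a Borel $C$ and $\eta>0$, we have $\mu(C\triangle(C+e_c))<\eta$ for all but finitely many $c\in F_p$. Indeed, take a clopen $C'$ with $\mu(C\triangle C')<\eta/2$. Then $C'+e_c=C'$ for all but finitely many $c$, and $\mu$ is $F_p$-invariant.

Fix a compact $K_0\subset B$ with $\mu(K_0)=2\ve>0$, and list $a_p$ as $\la\alpha_k:k\in\w\ra$ with each element repeated infinitely often. Recursively pick distinct $c_k\in F_p\cap(\{\alpha_k\}\times\w)$ so that $K_{k+1}:=K_k\cap(K_k+e_{c_k})$ satisfies $\mu(K_k\setminus K_{k+1})<2^{-k-1}\ve$. By induction $K_{k+1}$ is $\{c_0,\ldots,c_k\}$-invariant. Thus $K=\bigcap_kK_k$ is invariant for the full set $F=\{c_k:k\in\w\}$, and $\mu(K)\geq\ve$.
\end{proof}

Let $G$ be $\IP$-generic over $V$. By Lemma~\ref{restrict}, for every Borel $B\subset\Omega_a$ coded in $V$ the conditions $p$ with $a_p\supset a$ and $\mu_p(B)\in\{0,1\}$ form an open dense set. So we can define $x_G\in2^{\kappa\times\w}$ by letting $x_G(c)=i$ if $\mu_p\{x:x(c)=i\}=1$ for some $p\in G$. Let $\dot x$ be the name for $x_G$. We write $x_G\in B$ instead of $x_G\uhr(a\times\w)\in B$, and similarly for functions.

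\begin{lemma}\label{random}
Let $B\subset\Omega_{a_p}$ be a Borel set coded in $V$. Then $p\forces\dot x\in B$ if and only if $\mu_p(B)=1$.
\end{lemma}
\begin{proof}
We check by induction on the code that $x_G\in B$ if and only if $\mu_q(B)=1$ for some $q\in G$. For subbasic sets this is the definition, and for complements it follows from the density noted above. If $\mu_q(\bigcup_nB_n)=1$, then by Lemma~\ref{restrict} the conditions giving measure $1$ to some $B_n$ are dense below $q$, which handles countable unions. Finally, if $\mu_p(B)<1$, then by Lemma~\ref{restrict} some extension of $p$ gives measure $1$ to the complement of $B$.
\end{proof}

Let $\tau$ be a name for an element of $V$. A Borel set $B\subset\Omega_{a_q}$ \emph{decides $\tau$ below $q$} if there is $v\in V$ such that $q\forces(\dot x\in B\to\tau=v)$. In this case $B$ also decides $\tau$ below every extension of $q$.

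\begin{lemma}\label{step}
Let $\tau$ be a name for an element of $V$, $p\in\IP$, $s\in[F_p]^{<\w}$, and $\ve>0$. Then there are $q\leq_sp$ and finitely many Borel sets deciding $\tau$ below $q$ whose union has $\mu_q$-measure greater than $1-\ve$.
\end{lemma}
\begin{proof}
Let us first assume that $s=\emptyset$. By recursion over $\xi<\w_1$ we choose conditions $d_\xi\leq p$ deciding $\tau$, and Borel densities $g_\xi$, with respect to $\mu_p$, of the projections of $\mu_{d_\xi}$ to $\Omega_{a_p}$, such that
\begin{itemize}
\item[$(a)$] The sets $B_\xi=\{x\in\Omega_{a_p}:g_\xi(x)>0\}$ are pairwise disjoint;
\item[$(b)$] If $\eta<\xi$, then $a_{d_\eta}\subset a_{d_\xi}$ and $F_{d_\xi}(\alpha)\subset^*F_{d_\eta}(\alpha)$ for all $\alpha\in a_{d_\eta}$.
\end{itemize}
At stage $\xi$ we stop if $\mu_p(\bigcup_{\eta<\xi}B_\eta)=1$. Otherwise let $a=a_p\cup\bigcup_{\eta<\xi}a_{d_\eta}$. By $(b)$ there is $F'\subset F_{p^a}$, full in $a$, such that $F'(\alpha)\subset^*F_{d_\eta}(\alpha)$ whenever $\eta<\xi$ and $\alpha\in a_{d_\eta}$. Then $\la a,F',\mu_{p^a}\ra$ is a condition below $p$. Using Lemma~\ref{restrict}, extend it to a condition giving measure $0$ to $\bigcup_{\eta<\xi}B_\eta$, and then further to a condition $d_\xi$ deciding $\tau$.

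Each $B_\xi$ has positive $\mu_p$-measure, so the recursion stops at a countable stage. Hence there is a non-empty finite set $u$ of ordinals with $\mu_p(\bigcup_{\xi\in u}B_\xi)>1-\ve$. Let $b=a_{d_{\max u}}$ and $C=\Omega_{a_p}\setminus\bigcup_{\xi\in u}B_\xi$, and set
$$F=\bigcap_{\xi\in u}F_{d_\xi^b},\qquad \mu=\sum_{\xi\in u}\frac1{g_\xi}\cdot\mu_{d_\xi^b}+1_C\cdot\mu_{p^b}.$$
By $(b)$ the set $F$ is full in $b$. The projection of $\mu$ to $\Omega_{a_p}$ is $\mu_p$. If $c\in F\cap(a_p\times\w)$, then both $\mu_p$ and the projection of $\mu_{d_\xi}$ are invariant under the translation by $e_c$, and hence $g_\xi(x+e_c)=g_\xi(x)$ almost everywhere. It follows that every summand of $\mu$ is $F$-invariant. Thus $q=\la b,F,\mu\ra$ is a condition and $q\leq_\emptyset p$.

Suppose that $\xi\in u$, $r\leq q$, and $\mu_r(B_\xi)=1$. Then the projection of $\mu_r$ to $\Omega_b$ is absolutely continuous with respect to $\mu_{d_\xi^b}$, and therefore $r\leq d_\xi$. By Lemma~\ref{random}, $B_\xi$ decides $\tau$ below $q$.
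\smallskip

Now let $s$ be arbitrary. For $\sigma\in2^s$ let $[\sigma]$ be the corresponding cylinder. For a condition $r$ with $s\subset F_r$ set
$$r_\sigma=\big\la a_r,\ F_r\setminus s,\ \mu_r(\,\cdot\,|[\sigma])\big\ra.$$
If $r'\leq r$ and $\mu_{r'}([\sigma])=1$, then $F_{r'}\cap s=\emptyset$, and so $r'\leq r_\sigma$. Hence if $B$ decides $\tau$ below $r_\sigma$, then $B\cap[\sigma]$ decides $\tau$ below $r$.

Given such $r$ and $\sigma$, apply the first part of the proof to $r_\sigma$ and let $t\leq_\emptyset r_\sigma$ be the resulting condition. Let $r^*=\la a_t,F_t\cup s,\mu^*\ra$, where $\mu^*$ is the average of the $2^{|s|}$ translates of $\mu_t$ by the vectors supported in $s$. Since $\mu_r$ is $s$-invariant, we have $r^*\leq_sr$. Also $(r^*)_\sigma=t$. Thus finitely many subsets of $[\sigma]$, with union of $\mu^*$-measure greater than $(1-\ve)2^{-|s|}$, decide $\tau$ below $r^*$. Starting from $p$, perform this operation once for each $\sigma\in2^s$. The measures of the sets found earlier do not change, so the last condition is as required.
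\end{proof}

\begin{lemma}\label{reading}
Let $\tau$ be a name for a function from $\w$ to $V$ and $p\in\IP$. Then there are $q\leq p$ and Borel functions $\phi_n$ on $\Omega_{a_q}$ with countable ranges such that $q\forces\tau(n)=\phi_n(\dot x)$ for all $n$.
\end{lemma}
\begin{proof}
Let $\la n_k:k\in\w\ra$ list every natural number infinitely often. Starting from $p_0=p$, construct conditions $p_k$ and an increasing sequence of finite sets $s_k\subset F_{p_k}$ so that $p_{k+1}\leq_{s_k}p_k$ is given by Lemma~\ref{step} for $\tau(n_k)$ and $\ve=2^{-k}$. By bookkeeping we arrange that $F=\bigcup_ks_k$ is full in $a=\bigcup_ka_{p_k}$. Note that $F\cap(a_{p_k}\times\w)\subset F_{p_k}$ for all $k$.

By Kolmogorov's extension theorem there is a measure $\mu$ on $\Omega_a$ which projects to every $\mu_{p_k}$. It is $F$-invariant because these projections are. So $q=\la a,F,\mu\ra$ is a condition below all $p_k$. For each $n$, countably many Borel sets deciding $\tau(n)$ below $q$ cover $\mu$-almost all of $\Omega_a$. Making them disjoint we get $\phi_n$, and Lemma~\ref{random} completes the proof.
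\end{proof}

Lemma~\ref{reading} also applies to subsets of $\w$, to compact subsets of $\PP(\w)$, and to sequences of such objects, since all of them are coded by elements of $2^\w$. Each of them therefore has the form $\phi(x_G)$ for a Borel function $\phi$ coded in $V$.

Next we describe the amalgamation. Conditions $p$ and $q$ are \emph{twins via $\pi$} if $\pi:a_p\to a_q$ is a bijection which is the identity on $R=a_p\cap a_q$ and carries $F_p$ to $F_q$ and $\mu_p$ to $\mu_q$. Let $F\subset F_p$ be full in $a_p$. Choose $x\in\Omega_{a_p}$ with distribution $\mu_p$, and obtain $x'\in\Omega_{a_p}$ from $x$ by replacing the coordinates in $F\setminus(R\times\w)$ with new independent fair bits. Let $\mu$ be the distribution of the point $y\in\Omega_{a_p\cup a_q}$ given by
$$y(\alpha,m)=x(\alpha,m),\qquad y(\pi(\alpha),m)=x'(\alpha,m)\qquad(\alpha\in a_p,\ m\in\w).$$
Set $p\oplus_Fq=\la a_p\cup a_q,\ F\cup\pi[F],\ \mu\ra$.

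\begin{lemma}\label{twins}
$p\oplus_Fq$ is a common extension of $p$ and $q$.
\end{lemma}
\begin{proof}
Since $\mu_p$ is $F$-invariant, $x'$ also has distribution $\mu_p$. Thus $\mu$ projects to $\mu_p$ and to $\mu_q$. The coordinates of $y$ outside $F\cup\pi[F]$ are functions of the coordinates of $x$ outside $F$. The coordinates of $y$ in $F\cup\pi[F]$ are fair bits, independent of each other and of the former ones. So $\mu$ is $(F\cup\pi[F])$-invariant.
\end{proof}

\begin{corollary}\label{cardinals}
$\IP$ is $\w^\w$-bounding, preserves cardinals, and forces $\hot c=\kappa$.
\end{corollary}
\begin{proof}
By Lemma~\ref{reading}, $\w_1$ is preserved. If $\tau$ is a name for an element of $\w^\w$ and $q$, $\phi_n$ are as in that lemma, choose $f\in\w^\w$ with $\mu_q\{x:\phi_n(x)>f(n)\}<2^{-n}$ for all $n$. Then $q\forces\tau\leq^*f$ by the Borel--Cantelli lemma and Lemma~\ref{random}. By CH and the $\Delta$-system lemma, any $\w_2$ conditions include a pair of twins. So $\IP$ has the $\w_2$-c.c.\ by Lemma~\ref{twins}.

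For distinct $\alpha,\beta\in a_p$ the set $\{x:x(\alpha,\cdot)=x(\beta,\cdot)\}$ is $\mu_p$-null, since $F_p(\alpha)$ is infinite. Hence $\hot c\geq\kappa$ in $V[G]$. The opposite inequality follows from Lemma~\ref{reading} and $\kappa^\w=\kappa$.
\end{proof}

\section{The Example}

In this section we prove item $(1)$ of Theorem~\ref{main}. Fix a Menger ultrafilter $\U$ in $V$. For $p\in\IP$ and a Borel map $\phi:\Omega_{a_p}\to\PP(\w)$ let $g_{p,\phi}:\Omega_{a_p}\to[0,1]$ be a Borel representative of the weak$^*$ limit along $\U$, in $L^\infty(\mu_p)$, of the characteristic functions of the sets $\{x:k\in\phi(x)\}$, $k\in\w$. Thus
$$\int g_{p,\phi}\,d\mu_p=\lim_{k\to\U}\mu_p\{x:k\in\phi(x)\}.$$
If $q\leq p$, then $g_{q,\phi}=g_{p,\phi}$ holds $\mu_q$-almost everywhere. Indeed, for every $v\in L^1(\mu_q)$ the projection of $v\cdot\mu_q$ to $\Omega_{a_p}$ has a density in $L^1(\mu_p)$, so both functions have the same integral against $v$.

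In $V[G]$ we define
$$\nu(\phi(x_G))=g_{p,\phi}(x_G),\qquad\mbox{where }p\in G\mbox{ and }\phi\mbox{ is coded in }V.$$
By Lemma~\ref{reading} this assigns a value to every subset of $\w$. If $\phi(x_G)=\psi(x_G)$, then $\phi=\psi$ holds $\mu_q$-almost everywhere for some $q\in G$, so by Lemma~\ref{random} the value does not depend on the choice of $p$ and $\phi$. In the same way, $\nu$ is a finitely additive probability measure vanishing on finite sets. Let $\F=\{A:\nu(A)=1\}$. Lemma~\ref{random} yields
\begin{equation}\label{eq_F}
p\forces\phi(\dot x)\in\dot\F\quad\Longleftrightarrow\quad\lim_{k\to\U}\mu_p\{x:k\notin\phi(x)\}=0.
\end{equation}

The next lemma is proved as for the measure algebra, see \cite{BorSob23}.

\begin{lemma}
$\nu$ is a $P$-measure.
\end{lemma}
\begin{proof}
Suppose that $p$ forces $\la\phi_n(\dot x):n\in\w\ra$ to be decreasing. We may assume that $\la\phi_n(x):n\in\w\ra$ is decreasing for every $x$. Let $r_n=\int g_{p,\phi_n}\,d\mu_p$ and
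$$Y_n=\big\{k:\mu_p\{x:k\in\phi_n(x)\}>r_n-2^{-n}\big\}\in\U.$$
Since $\U$ is a $P$-point, there is $Y\in\U$ with $Y\subset Y_0$ and $Y\subset^*Y_n$ for all $n$. For $k\in Y$ let $n(k)$ be the largest $n\leq k$ with $k\in Y_n$, and set $\phi(x)=\{k\in Y:k\in\phi_{n(k)}(x)\}$.

Since $n(k)\to\infty$, for every $n$ there is a finite set containing $\phi(x)\setminus\phi_n(x)$ for all $x$. Hence $g_{p,\phi}\leq\inf_ng_{p,\phi_n}$ almost everywhere. On the other hand, $\int g_{p,\phi}\,d\mu_p\geq\inf_nr_n=\int\inf_ng_{p,\phi_n}\,d\mu_p$. Thus $g_{p,\phi}=\inf_ng_{p,\phi_n}$ almost everywhere, and $p$ forces that $\phi(\dot x)$ is as required.
\end{proof}

The difficulty with the Menger property is that a compact subset of $\F$ has elements depending on arbitrary coordinates of $x_G$. We treat all of them at once by passing to their distributions, which form a compact set in $V$.

\begin{theorem}\label{menger}
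$\F^+$ is Menger in $V[G]$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{basics} to $\SF=\F^+$, for which $\SF^+=\F$. Suppose that $p$ forces $\la\dot\K_n:n\in\w\ra$ to be a sequence of non-empty compact subsets of $\dot\F$. Extending $p$, we may assume that $p\forces\dot\K_n=\Phi_n(\dot x)$, where each $\Phi_n$ is a Borel map from $\Omega_{a_p}$ to the hyperspace of non-empty compact subsets of $\PP(\w)$. By Lusin's theorem and Lemma~\ref{restrict} we may also assume that all $\Phi_n$ are continuous on a compact set $T$ with $\mu_p(T)=1$. Then
$$R_n=\{\la x,X\ra\in T\times\PP(\w):X\in\Phi_n(x)\}$$
is compact. Let $M_n$ be the set of all Borel probability measures on $R_n$ whose first marginal is $\mu_p$. It is compact in the weak$^*$ topology. It is non-empty because $\Phi_n$ has a Borel selector $\chi_n$, for instance the lexicographically least element. For $\rho\in M_n$ and $k\in\w$ set
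$$h_\rho(k)=\rho\{\la x,X\ra:k\notin X\},$$
and note that $h_\rho(k)$ depends continuously on $\rho$.

We claim that $\lim_{k\to\U}h_\rho(k)=0$ for every $\rho\in M_n$. Pick $\beta\in\kappa\setminus a_p$ and let $p'=p^{a_p\cup\{\beta\}}$. By the transfer theorem \cite[Theorem~6.10]{Kal02} there is a Borel map $\psi:\Omega_{a_p}\times2^\w\to\PP(\w)$ such that $\la x,\psi(x,y)\ra$ has distribution $\rho$ under $\mu_{p'}=\mu_p\times\lambda$. By Lemma~\ref{random}, $p'\forces\psi(\dot x)\in\dot\K_n\subset\dot\F$, and the claim follows from (\ref{eq_F}).

For $n,i\in\w$ consider
$$\C_{n,i}=\big\{Y\subset\w:\exists\rho\in M_n\ \forall k\in\w\setminus Y\ \big(h_\rho(k)\geq2^{-i}\big)\big\}.$$
This set is compact, being a projection of a closed subset of $M_n\times\PP(\w)$. By the claim, $\C_{n,i}\subset\U=\U^+$. For each $i$ apply Theorem~\ref{basics} in $V$ to $\U$ and $\la\C_{n,i}:n\geq i\ra$, obtaining numbers $\la m^i_n:n\geq i\ra$. Let $\la m_n:n\in\w\ra$ be increasing with $m_n\geq m^i_n$ for all $i\leq n$. Then for every $i$,
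\begin{equation}\label{eq_U}
\bigcup_{n\geq i}(Y_n\cap m_n)\in\U\quad\mbox{whenever }Y_n\in\C_{n,i}\mbox{ for all }n\geq i.
\end{equation}

We show that $p$ forces $\la m_n:n\in\w\ra$ to be as required in Theorem~\ref{basics}. Let $q\leq p$ force that $\dot X_n\in\dot\K_n$ for all $n$. It suffices to find an extension of $q$ forcing $\bigcup_n(\dot X_n\cap m_n)\in\dot\F$. By Lemma~\ref{reading} we may assume that $q\forces\dot X_n=\psi_n(\dot x)$ for Borel maps $\psi_n$ on $\Omega_{a_q}$. By Lemma~\ref{restrict} we may also assume that the density $v$ of the projection of $\mu_q$ with respect to $\mu_p$ is bounded by a constant $L\geq1$.

Let $\rho'_n$ be the distribution of $\la x\uhr(a_p\times\w),\psi_n(x)\ra$ under $\mu_q$. It is concentrated on $R_n$ by Lemma~\ref{random}, and its first marginal is $v\cdot\mu_p$. Let $\rho_n$ be the sum of $\rho'_n/L$ and the image of $(1-v/L)\cdot\mu_p$ under $x\mapsto\la x,\chi_n(x)\ra$. Then $\rho_n\in M_n$ and
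$$\mu_q\{x:k\notin\psi_n(x)\}\leq L\cdot h_{\rho_n}(k)\qquad\mbox{for all }k\in\w.$$
Set $\psi(x)=\bigcup_n(\psi_n(x)\cap m_n)$. Fix $i$ and let $Y_n=\{k:h_{\rho_n}(k)<2^{-i}\}$, an element of $\C_{n,i}$. If $k\in Y_n\cap m_n$ for some $n\geq i$, then
$$\mu_q\{x:k\notin\psi(x)\}\leq\mu_q\{x:k\notin\psi_n(x)\}\leq L\cdot2^{-i}.$$
By (\ref{eq_U}) the set of such $k$ belongs to $\U$. Since $i$ was arbitrary, (\ref{eq_F}) gives $q\forces\psi(\dot x)\in\dot\F$.
\end{proof}

\section{Impossibility Results}

Here we prove items $(2)$ and $(3)$ of Theorem~\ref{main} by a single argument. In $V[G]$, consider the following property of a semifilter $\SF$.
\begin{quote}
$(*)$ \ For every sequence $\la A_j:j\in\w\ra$ of elements of $\SF$ there is a strictly increasing $\la w_l:l\in\w\ra\in\w^\w\cap V$ such that for every $Y\in\SF$ there are infinitely many $l$ with $Y\cap A_j\cap[w_l,w_{l+1})\neq\emptyset$ for all $j\leq l$.
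\end{quote}

\begin{lemma}\label{star}
In $V[G]$, every $P$-point has property $(*)$, and so does every semifilter $\SF$ such that $\SF=\SF^+$ and $\SF^2$ is Menger.
\end{lemma}
\begin{proof}
Let $A_j\in\SF$ for $j\in\w$. If $\SF$ is a $P$-point, take $Z\in\SF$ almost contained in every $A_j$. Since $\IP$ is $\w^\w$-bounding, there is a strictly increasing $\la w_l:l\in\w\ra\in V$ with $Z\setminus w_l\subset A_j$ for all $j\leq l$. This sequence works because $Y\cap Z$ is infinite for every $Y\in\SF$.

Now suppose that $\SF=\SF^+$ and $\SF^2$ is Menger. For $Y,Y'\in\SF$ and $k\in\w$ let $f_{Y,Y'}(k)$ be the least $k'>k$ such that both $Y$ and $Y'$ meet $A_j\cap[k,k')$ for all $j\leq k$. The map $\la Y,Y'\ra\mapsto f_{Y,Y'}$ is continuous, so by Hurewicz's theorem (see \cite[Theorem~4.3]{COC2}) its range is not dominating. Hence there is an increasing $h$ with $h(k)>k$ for all $k$ such that every $f_{Y,Y'}$ satisfies $f_{Y,Y'}(k)\leq h(k)$ for infinitely many $k$. We may take $h\in V$.

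Let $k_0=0$ and $k_{n+1}=h(k_n)$. If $k\in[k_n,k_{n+1})$, then $n\leq k$ and $h(k)\leq k_{n+2}$. Therefore for all $Y,Y'\in\SF$ there are infinitely many $n$ such that
\begin{equation}\label{eq_pair}
Y\mbox{ and }Y'\mbox{ both meet }A_j\cap[k_n,k_{n+2})\mbox{ for all }j\leq n.
\end{equation}
The sets $E_i=\bigcup_{l\in\w}[k_{4l+2i+1},k_{4l+2i+3})$, $i\in2$, are complementary modulo a finite set. Fix $i$ with $E_i\in\SF$ and set $w_l=k_{4l+2i}$. If $[k_n,k_{n+2})$ meets $E_i$, then $4l+2i\leq n\leq4l+2i+2$ for some $l$, so $[k_n,k_{n+2})\subset[w_l,w_{l+1})$ and $l\leq n$. It remains to apply (\ref{eq_pair}) with $Y'=E_i$.
\end{proof}

\begin{theorem}\label{no_star}
In $V[G]$ there is no semifilter $\SF$ with $\SF=\SF^+$ which has property $(*)$.
\end{theorem}
\begin{proof}
Suppose, to the contrary, that $p_*$ forces $\dot\SF$ to be such a semifilter. For $\alpha<\kappa$ and $i\in2$ let
$$D^i_\alpha=\Big\{m\in\w:\sum_{k\leq m}x_G(\alpha,k)\equiv i\p\w=\omega\Big\}.$$
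Here and below all sums of bits are taken modulo $2$. Exactly one of $D^0_\alpha$, $D^1_\alpha$ belongs to $\SF$.

For $\xi<\w_2$ and $j\in\w$ set $\alpha^\xi_j=\w\cdot\xi+j$. By Lemma~\ref{reading} there are a condition $p_\xi\leq p_*$ with $\{\alpha^\xi_j:j\in\w\}\subset a_{p_\xi}$, Borel functions $\ve^\xi_j:\Omega_{a_{p_\xi}}\to2$, and a sequence $w^\xi\in V$, such that $p_\xi$ forces that the sets
$$A^\xi_j:=D^{\ve^\xi_j(x_G)}_{\alpha^\xi_j},\qquad j\in\w,$$
belong to $\SF$ and that $w^\xi$ witnesses $(*)$ for them. By CH and the $\Delta$-system lemma there are $\xi\neq\eta$ with the following properties:
\begin{itemize}
\item $p_\xi$ and $p_\eta$ are twins via some $\pi$, and $w^\xi=w^\eta$;
\item For all $j$ we have $\alpha^\xi_j\notin a_{p_\eta}$ and $\pi(\alpha^\xi_j)=\alpha^\eta_j$, and $\pi$ carries $\ve^\xi_j$ to $\ve^\eta_j$.
\end{itemize}
Write $p$, $w$, $\alpha_j$, $\ve_j$ for $p_\xi$, $w^\xi$, $\alpha_j^\xi$, $\ve_j^\xi$.

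Fix pairwise disjoint sets $J_n\subset\w$ with $|J_n|=n$, where $n\geq1$. For each $n$ choose a finite $t_n\subset a_p\times\w$ and $2$-valued functions $\tilde\ve_j$, $j\in J_n$, depending only on the coordinates in $t_n$, such that
\begin{equation}\label{eq_approx}
\mu_p\{x:\exists j\in J_n\ (\tilde\ve_j(x)\neq\ve_j(x))\}<2^{-n}.
\end{equation}
For $j\in J_n$ pick $b_j$ with $\la\alpha_j,b_j\ra\in F_p\setminus t_n$. Choose a strictly increasing sequence $\la l_n:n\geq1\ra$ such that $l_n\geq j$ and $w_{l_n}>b_j$ for all $j\in J_n$, and let $I_n=[w_{l_n},w_{l_{n+1}})$. The set
$$F=F_p\setminus\bigcup_{n\geq1}\big(\{\alpha_j:j\in J_n\}\times I_n\big)$$
is full in $a_p$, since only finitely many points were removed from each column. It contains $\la\alpha_j,b_j\ra$ for all $j\in\bigcup_nJ_n$. Let $r=p\oplus_Fp_\eta$. We compute $\mu_r$-probabilities in terms of the pair $\la x,x'\ra$ used to define $r$.

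For $j\in J_n$ set $s_j=\sum_{k<\min I_n}\big(x(\alpha_j,k)+x'(\alpha_j,k)\big)$. Since $x$ and $x'$ agree on $\{\alpha_j\}\times I_n$, we have
$$\sum_{k\leq m}x(\alpha_j,k)+\sum_{k\leq m}x'(\alpha_j,k)=s_j\qquad\mbox{for all }m\in I_n.$$
Therefore
\begin{equation}\label{eq_disj}
s_j\neq\ve_j(x)+\ve_j(x')\quad\Longrightarrow\quad A^\xi_j\cap A^\eta_j\cap I_n=\emptyset.
\end{equation}

The bits $x'(\alpha_j,b_j)$, $j\in J_n$, are fair, and independent of each other and of all the other coordinates of $x$ and $x'$. The values $\tilde\ve_j(x)$ and $\tilde\ve_j(x')$, $j\in J_n$, do not depend on these bits, and $s_j$ has exactly one of them, namely $x'(\alpha_j,b_j)$, among its summands. Hence the probability that $s_j=\tilde\ve_j(x)+\tilde\ve_j(x')$ for all $j\in J_n$ equals $2^{-n}$. Both $x$ and $x'$ have distribution $\mu_p$, so by (\ref{eq_approx}) the probability that $s_j=\ve_j(x)+\ve_j(x')$ for all $j\in J_n$ is at most $3\cdot2^{-n}$.

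Let us now work in $V[G]$, where $r\in G$. By the Borel--Cantelli lemma, Lemma~\ref{random}, and (\ref{eq_disj}), there is $n_0$ such that for every $n\geq n_0$ we can pick $j(n)\in J_n$ with $A^\xi_{j(n)}\cap A^\eta_{j(n)}\cap I_n=\emptyset$. Thus the sets
$$Z^\xi=\bigcup_{n\geq n_0}\big(A^\xi_{j(n)}\cap I_n\big)\quad\mbox{and}\quad Z^\eta=\bigcup_{n\geq n_0}\big(A^\eta_{j(n)}\cap I_n\big)$$
are disjoint.

On the other hand, if $l_n\leq l<l_{n+1}$, then $[w_l,w_{l+1})\subset I_n$ and $j(n)\leq l$. Since $w$ witnesses $(*)$ for both sequences, each of $Z^\xi$, $Z^\eta$ meets every element of $\SF$. So both sets belong to $\SF^+=\SF$, and hence they intersect, a contradiction.
\end{proof}

Lemma~\ref{star} and Theorem~\ref{no_star} give items $(2)$ and $(3)$ of Theorem~\ref{main}. Together with Corollary~\ref{cardinals} and the results of the previous section, this completes its proof.

\section{Open Questions}

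Corollary~\ref{cor_main} separates $(\mathsf M)$ from the other two statements, but it does not separate those from each other.

\begin{question}
Does $(\mathsf M^2)$ imply $(\mathsf S)$? Does it imply that there is a $P$-point?
\end{question}

By \cite[Theorem~4.3]{MolRepZdo} it is consistent that there is no semifilter $\SF\subset\SF^+$ such that both $\SF$ and $\SF^+$ are Menger. Our proof of Lemma~\ref{star} does not cover such semifilters.

\begin{question}
Suppose that there is a filter $\F$ such that both $\F$ and $\F^+$ are Menger. Is there a $P$-point?
\end{question}

Our construction uses CH in the ground model, and $\hot d=\w_1$ holds in the extension. In particular, it has no bearing on the problem whether non-meager $P$-filters exist in ZFC.

\begin{question}
Is it consistent with $\hot b>\w_1$ that there is a filter with Menger coideal but there are no $P$-points?
\end{question}

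\medskip
\noindent\textbf{Correction.} The first display in the proof of Theorem~\ref{no_star} is misprinted. It should read
$$D^i_\alpha=\Big\{m\in\w:\sum_{k\leq m}x_G(\alpha,k)\equiv i \pmod 2\Big\}.$$

\end{document}
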